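\documentclass[pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Crystal creation in almost linear time with uniformly driven polar molecules or Rydberg atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast spatially uniform fields can create a crystal in a chain of $N$ particles with always-on dipolar Ising interactions. We keep the full range of the interaction and measure success by the fidelity of the entire many-body state. When the couplings include a transverse width of the lattice orbitals, we prove that, for all but countably many widths, a crystal of any rational filling can be prepared with fidelity tending to one in time $N^{1+o(1)}$. This exponent is optimal, since every uniform drive needs a time of order at least $N/\log^2N$. For ideal $1/r^3$ couplings we prepare the period-two crystal in time $N^{5/4+o(1)}$. The protocols grow the crystal behind two fronts, which are shaped to avoid multiphoton resonances.
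\end{abstract}

\maketitle

\section{Introduction and overview}

Polar molecules and Rydberg atoms in optical lattices realize Ising chains with long-range repulsion, whose classical ground states form a devil's staircase of crystals \cite{Hubbard}. Proposals to create these crystals with uniform, time-dependent fields \cite{Pohl,SLMD} have been followed by experiments \cite{Exp}. For the dipolar chain, Schachenmayer, Lesanovsky, Micheli and Daley \cite{SLMD} simulated adiabatic ramps into the period-two phase and found fidelities above $98\%$ on up to $50$ sites. They also found that the fidelity falls as the chain grows, which raises the question of how the preparation time $T$ must scale with $N$.

So far this question has been addressed by estimates and numerics. A linear ramp through an Ising transition needs $T\sim N^2$ \cite{ZDZ}. Shaped ramps do better \cite{Ramps}, but long-period crystals are separated from the disordered phase by a gapless floating phase \cite{Floating}. The work closest to ours is that of Lemeshko, Krems and Weimer \cite{LKW}, who proposed to nucleate crystalline domains at random positions and to enlarge them by resonant driving. From the probability of single off-resonant flips they estimated that a domain of size $N$ takes $T\sim N^{3/2}$. Other fast schemes use single-site addressing \cite{Ostmann} or a staggered detuning \cite{Miao}. General results on global control assume two species and a perfect blockade \cite{Cesa}, use site-dependent static fields at a large polynomial cost \cite{Werner}, or give no time bound \cite{Hu}.

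Here we use only the two controls of Ref.~\cite{SLMD}, a uniform Rabi frequency and a uniform detuning. We prove that $T=N^{1+o(1)}$ is sufficient for every rational filling, and also necessary. The upper bound holds for generic dipolar couplings. These result, for all but countably many orbital widths, from keeping a finite-width correction of the kind neglected in Ref.~\cite{SLMD}. For the ideal couplings and the period-two order studied there, we prove that $T=N^{5/4+o(1)}$ suffices.

Resonant growth of a crystal is the idea of Ref.~\cite{LKW}, and addressing spins through the shifts caused by their neighbours goes back to Lloyd \cite{Lloyd}. The difficulty is that about $N$ pulses act on $N$ spins. If each pulse is to last only $N^{o(1)}$, unwanted transitions must be suppressed to arbitrarily high order in the drive. Our main new ingredient is a growth front that has no unwanted resonance up to any prescribed order.

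Section~\ref{sec:system} defines the model and states the results. In section~\ref{sec:method} we bound the error of a single pulse in terms of the resonances of the classical energy, and in section~\ref{sec:res} we analyse these resonances. Section~\ref{sec:creation} assembles the protocols and proves the lower bound. The physical origin of generic couplings is given in section~\ref{sec:impl}, and section~\ref{sec:outlook} discusses limitations and open problems.

\section{The system}
\label{sec:system}

\subsection{The effective model}

We label the sites by $x=-(N-1)/2,\dots,(N-1)/2$ and set $\hbar=V_{\rm dd}=1$. A site is occupied ($n_x=1$) if its particle is in the strongly interacting state, and empty otherwise. The Hamiltonian is
\begin{equation}
H(t)=\Omega(t)X-\delta(t)\sum_x n_x+E,\qquad
X=\sum_x\sigma^x_x,\qquad E=\sum_{x<y}J(y-x)\,n_xn_y .
\label{eq:H}
\end{equation}
We assume $\mu r^{-3}\le J(r)\le r^{-3}$ for some $\mu>0$. The \emph{ideal} couplings are $J(r)=r^{-3}$. We call $J$ \emph{generic} if
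\begin{equation}
\sum_{r\ge1}a_rJ(r)\neq0
\label{eq:generic}
\end{equation}
for every eventually periodic integer sequence $(a_r)$ that is not identically zero. The ideal couplings are not generic, since $J(1)=8J(2)$, but section~\ref{sec:impl} shows that almost every transverse orbital width makes them so.

A configuration $c$ assigns $0$ or $1$ to each site. Sites beyond the ends of the chain count as empty. Occupying site $x$ costs the interaction energy
\[
h_x(c)=\sum_{y\ne x}J(|x-y|)\,c(y),
\]
which we call the field at $x$.

\subsection{Target states and results}

A \emph{pattern} is a nonzero periodic configuration $p$ of the infinite lattice with $p(-x)=p(x)$. It is a \emph{crystal} if it is not constant. The symmetry is necessary, because $H(t)$ and the empty initial state are reflection invariant. For each rational filling, the most homogeneous configuration \cite{Hubbard} has a mirror centre on a site or a bond. Every crystal of the staircase is therefore included, with the chain centred accordingly.

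Let $\mathcal F=|\langle p|\psi(T)\rangle|^2$ be the fidelity with the restriction of $p$ to the chain, starting from the empty state. Below, $0<\theta\le1/5$ is arbitrary. Constants $C$ may depend on $J$, $p$ and $\theta$, but not on $N$.

\begin{theorem}\label{t1}
Let $J$ be generic. For every crystal there are controls with $T\le CN^{1+\theta}$ and $1-\mathcal F\le CN^{-2\theta/5}$.
\end{theorem}

\begin{theorem}\label{t2}
Let $J(r)=r^{-3}$ and let $N$ be odd. The crystal $\ket{1010\dots01}$ can be prepared with $T\le CN^{5/4+\theta}$ and $\mathcal F\to1$ as $N\to\infty$.
\end{theorem}

\begin{theorem}\label{t3}
For any of the above couplings, any crystal and large $N$, all piecewise continuous controls that reach $\mathcal F\ge3/4$ have $T\ge N/(C\log^2N)$, however strong they are.
\end{theorem}

Both protocols start with one strong $\pi$ pulse. After it, $\delta$ is bounded and $|\Omega|\le CN^{-\theta}$.

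\section{Analytical method}
\label{sec:method}

A \emph{pulse} has constant $\delta$ and
\[
\Omega(t)=\epsilon A\,g(s),\qquad s=\epsilon t\in[0,1].
\]
Here $g\ge0$ is a fixed smooth function supported inside $(0,1)$, with $\int g=\pi/2$, and $A$ is bounded. We write $K=E-\delta\sum_xn_x$. The \emph{error} of a pulse is the norm distance from the intended state, up to a phase. Errors of successive pulses add, and $1-\mathcal F$ is at most the square of the total.

\subsection{Slow pulses}

\begin{lemma}\label{slow}
Let $Q$ project on at most four configurations, on which $K$ varies by at most $\kappa$. Suppose that every single flip leading out of this set changes $K$ by at least $\eta\ge2\kappa$ in modulus. Then a pulse acts on the range of $Q$ as $\exp(-i\frac\pi2A\,QXQ)$, with error at most $C(N\epsilon/\eta+\kappa/\epsilon)$.
\end{lemma}

\begin{proof}
At the cost of a phase and an error $\kappa/\epsilon$, we may take $KQ=0$, with $|K|\ge\eta/2$ on the neighbouring configurations. Let $i\partial_s\phi=Ag\,QXQ\phi$ and put
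\[
\tilde\psi=\phi-\epsilon Ag\,K^{-1}(1-Q)X\phi .
\]
This equals $\phi$ at $s=0,1$, and it solves the Schr\"odinger equation to first order in $\epsilon$. On states within one flip of the given configurations, $X$ has norm $O(\sqrt N)$. The residual is therefore $O(N\epsilon^2/\eta)$, and it acts for a time $1/\epsilon$.
\end{proof}

Let $c$ be a fixed, finite, symmetric configuration. Write $c^b$ for $c$ with site $b\neq0$ flipped. We call the flip of the pair $\pm b$ \emph{selective} if, in each of $c$, $c^b$ and $c^{b,-b}$, the fields at $b$ and $-b$ are positive and differ from the field at every third site. Fields vanish at infinity, so these differences are then bounded below uniformly in $N$.

A selective flip is performed by two pulses with $A=1/\sqrt2$ and detunings $h_b(c)$ and $h_{-b}(c^b)$. By Lemma~\ref{slow} they give
\begin{equation}
\ket c\ \to\ \frac{\ket{c^b}+\ket{c^{-b}}}{\sqrt2}\ \to\ \ket{c^{b,-b}} .
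\label{eq:two}
\end{equation}
The site $b=0$ is treated likewise, with one pulse of amplitude $A=1$. A \emph{slow} pulse has $\epsilon=N^{-1-\theta}$, so its error is $O(N^{-\theta})$. We shall need only a bounded number of slow pulses.

\subsection{Normal form for weak driving}

For all other pulses we eliminate nonresonant processes order by order. The construction adapts the expansions of Refs.~\cite{ADHH,BDF} and the spectral filter of Ref.~\cite{HW}. We give the details because the interaction has a power-law tail.

Consider operators $O=\sum_YO_Y$, where $O_Y$ acts on the set of sites $Y$ and flips at most $k$ of them. We call $O$ a \emph{local $k$-flip operator} if each of the quantities
\[
\|O\|_j=\max_x\sum_{Y\ni x}|Y|^j(1+\operatorname{diam}Y)^{3/2}\|O_Y\|,\qquad j=0,1,\dots,
\]
is bounded uniformly in $N$. Note that $\|O\|\le N\|O\|_0$. The weight is submultiplicative on overlapping sets, so
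\[
\|[O,O']\|_j\le4\|O\|_{j+1}\|O'\|_{j+1}.
\]
Commutators thus preserve locality, and the flip numbers add.

We also claim that
\begin{equation}
\|e^{iKt}Oe^{-iKt}\|_j\le C(1+|t|)^C\|O\|_{j+k}.
\label{eq:evol}
\end{equation}
Split $O_Y$ into at most $(2|Y|+1)^k$ terms, each flipping a definite set $F$ from definite initial values. Conjugation multiplies such a term by a phase and by $\prod_{y\notin F}e^{it\lambda_yn_y}$. Here $|\lambda_y|\le kd_y^{-3}$, with $d_y$ the distance from $y$ to $F$.

We absorb all sites with $d_y\le R=1+t^2$ into the support, which costs a power of $R$. For the other sites we write the factor as $1+(e^{it\lambda_y}-1)n_y$ and expand the product. Including $y$ multiplies the weighted norm by at most
\[
2^j(1+d_y)^{3/2}|t\lambda_y|\le C|t|\,d_y^{-3/2}.
\]
These numbers sum to at most $C|t|R^{-1/2}\le C$, so the expansion costs a constant factor. Finally, a given site $x$ enters the new support in one of two ways. Either it is within $R$ of $Y$, or it is included at a cost $C|t|\sum_{z\in F}|x-z|^{-3/2}$, which is summable over $z$. This proves (\ref{eq:evol}).

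For a smooth function $f$, let $f\star O$ be obtained by multiplying $\bra{c'}O\ket c$ by $f(\omega)$, where $\omega=K(c')-K(c)$. For $k$-flip operators $\omega$ is bounded, so we may take $f$ to have compact support. Then $f\star O$ is an integral of $e^{iKt}Oe^{-iKt}$ against a rapidly decaying function. By (\ref{eq:evol}), it is again a local $k$-flip operator.

\begin{lemma}\label{nf}
Fix $\eta>0$ and $M$. A unitary change of frame, equal to the identity at $s=0,1$, turns the Hamiltonian of a pulse into
\[
K+\sum_{k=1}^M\epsilon^kZ_k(s)+O(N\epsilon^{M+1}).
\]
Each $Z_k$ is a Hermitian, reflection-invariant, local $k$-flip operator, and is continuous in $A$ and $\delta$. Its matrix elements vanish for $|\omega|\ge\eta$. Those of $Z_1$ equal those of $AgX$ for $|\omega|\le\eta/2$.
\end{lemma}

\begin{proof}
Let $S=\sum_{k\le M}\epsilon^kS_k(s)$ be anti-Hermitian. The state $e^S\psi$ evolves under
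\[
K+\epsilon Ag\,e^{\operatorname{ad}S}X+\int_0^1e^{\lambda\operatorname{ad}S}\big([S,K]+i\epsilon\,\partial_sS\big)\,d\lambda .
\]
The coefficient of $\epsilon^k$ is $[S_k,K]+B_k$. Here $B_1=AgX$, and $B_k$ is a finite sum of nested commutators of $AgX$, $S_l$, $\partial_sS_l$ and $[S_l,K]$ with $l<k$.

Choose a smooth even $\chi$ that equals $1$ on $[-\eta/2,\eta/2]$ and vanishes outside $(-\eta,\eta)$. Set
\[
Z_k=\chi\star B_k,\qquad S_k=\frac{1-\chi}{\omega}\star B_k .
\]
Then $[S_k,K]=Z_k-B_k$, as required. By induction, $B_k$, $Z_k$, $S_k$ and their $s$-derivatives are local $k$-flip operators that vanish near $s=0,1$. The construction commutes with reflection. The Taylor remainder is $\epsilon^{M+1}$ times a finite sum of integrals of unitary conjugates of local operators, which gives the stated bound.
\end{proof}

\subsection{Fast pulses}

A \emph{front} is a configuration $c$ of the infinite lattice that agrees with a pattern $p$ far to the left and is empty far to the right. A \emph{step} occupies an empty site $b$ of the front, and its frequency is $h=h_b(c)$.

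To describe transitions anywhere in a long chain, we define a \emph{process}. It is a finite nonempty set of flips, distributed over one copy of the front ($c$ or $c^b$) and over separate copies of $p$ and of the vacuum. Its order is the number of flips. Let $\Delta E$ and $n$ be its total changes of interaction energy and of occupation number. The process is \emph{resonant} if $\Delta E=nh$.

For $m'\ge m\ge2$, we say that a step has \emph{type} $(m,m')$ if the following two conditions hold.
\begin{enumerate}
\item The flip of $b$ alone is the only resonant process of order at most $m$.
\item Every resonant process of order at most $m'$ flips a site in the copy of the front.
\end{enumerate}
To use a step in the chain, we translate it by a multiple of the period so that $b$ is large. We then keep the sites $x\ge0$ and complete the configuration by reflection.

\begin{lemma}\label{fast}
For a step of type $(m,m')$ there is a constant $b_0$ with the following property. If $b\ge b_0$, $\epsilon\le N^{-\theta}$ and $N$ is large, the pair $\pm b$ can be flipped
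\begin{enumerate}
\item[(i)] by one pulse, with error at most $C(\epsilon^{-1}b^{-3}+\epsilon b^{-3/2}+\epsilon^m+\sqrt N\epsilon^{m'})$;
\item[(ii)] by two pulses, with error at most $C(\epsilon b^3+\sqrt N\epsilon^{m'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ project on the four configurations obtained by varying the sites $\pm b$.

\emph{Location of near resonances.} We claim that there is a $\rho\ge2$ such that the following holds for $b\ge\rho^2$. Suppose that a set of flips $F\not\subset\{\pm b\}$, applied to one of the four configurations, has $|\Delta E-nh|\le2/\rho$. If $|F|\le m$, then $F$ comes within distance $\rho$ of both $b$ and $-b$. If $|F|\le m'$, it comes within $\rho$ of at least one of them.

If not, take counterexamples with $\rho\to\infty$. By symmetry, we may assume that $F$ stays farther than $\rho$ from $-b$. Pass to a subsequence in which each distance between points of $F\cup\{b\}$ is constant or diverges, and in which signs of differences and residues modulo the period are fixed. Then $F$ splits into clusters, whose surroundings converge to the front, to $p$ or to the vacuum. Since $J$ is summable, the limit is a resonant process. For $|F|\le m$, condition 1 forces $F=\{b\}$, which was excluded. A counterexample to the second assertion has no flip at the front in the limit, contradicting condition 2.

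\emph{Leakage.} Apply Lemma~\ref{nf} with $\eta=1/\rho$ and $M=m'+\lceil1/\theta\rceil$, and keep $|\delta-h|\le\eta/m'$. The remainder contributes an error $O(N\epsilon^M)=O(\epsilon^{m'})$. For $k\le m'$, a nonzero matrix element of $Z_k$ has $|\Delta E-nh|\le2/\rho$, so the claim applies to it. Hence
\[
\|(1-P)Z_kP\|\le
\begin{cases}
0,&k=1,\\
Cb^{-3/2},&2\le k\le m,\\
C,&m<k\le m',\\
C\sqrt N,&m'<k\le M.
\end{cases}
\]
In the first line, a single flip cannot be near both fronts. In the second, only terms whose support meets both neighbourhoods contribute, and these have diameter at least $b$. In the third, the support must meet one neighbourhood. In both cases we bound the four columns separately.

For the last line, let $\phi$ be a unit vector in the range of $P$. The vectors $(1-P)Z_{k,Y}\phi$ are orthogonal for disjoint sets $Y$. The squared norm of their sum is therefore at most $N\|Z_k\|_0^2$.

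Over a time $1/\epsilon$, we may thus replace the Hamiltonian by its block on $P$, with error
\[
C(\epsilon b^{-3/2}+\epsilon^m+\sqrt N\epsilon^{m'}).
\]

\emph{The two addressed spins.} Let $h'$ be the field at $b$ due to all sites other than $\pm b$. It tends to $h$ as $b\to\infty$. Put $\delta=h'+\epsilon y$. Up to a constant, the block generates the evolution in $s$ by
\begin{equation}
\sum_{x=\pm b}\Big[Ag\,\sigma^x_x-\frac y2\sigma^z_x+\epsilon\, v_x(s)\Big]
+\frac{J(2b)}{\epsilon}\,n_bn_{-b}+O(\epsilon b^{-3/2}),
\label{eq:block}
\end{equation}
where $\sigma^z_x=2n_x-1$. The term $v_x$ collects the one-spin Pauli components of the $Z_k$ with $k\ge2$. It is bounded, continuous in $(A,y)$, and the same for both spins. Two-spin components arise only from supports that contain both $b$ and $-b$, which explains the last term. For large $b_0$, all detunings used below obey $|\delta-h|\le\eta/m'$, and flips of $\pm b$ have $|\omega|\le\eta/2$.

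For (i), drop the last two terms of (\ref{eq:block}), at a cost $C(\epsilon^{-1}b^{-3}+\epsilon b^{-3/2})$. Let $f(A,y)$ be the amplitude for one spin to remain empty. Without $v$, we have $f(1,0)=0$, and at this point
\[
\partial_Af=-\frac\pi2,\qquad
\partial_yf=-\frac i2\int_0^1\sin\Big(2\int_0^sg\Big)ds\ne0 .
\]
The Jacobian of $f:\mathbb R^2\to\mathbb C$ is therefore invertible. Restoring $v$ changes $f$ by a continuous function of size $O(\epsilon)$. By Brouwer's fixed point theorem, $f$ still has a zero near $(1,0)$. At this zero both spins flip exactly.

For (ii), drop the terms of order $\epsilon$ and perform the sequence (\ref{eq:two}), with $\delta=h'$ and then $\delta=h'+J(2b)$. Lemma~\ref{slow}, applied to two spins with $\eta=J(2b)$, bounds the additional error by $C\epsilon b^3$.
\end{proof}

\section{Resonances of the effective model}
\label{sec:res}

Let $a_r$ be the change, under a process, in the number of occupied pairs at distance $r$. This integer sequence is eventually periodic, and $\Delta E=\sum_ra_rJ(r)$. Let $2w_r$ be the change in the number of pairs at distance $r$ with \emph{unequal} occupations. Each site belongs to two pairs at distance $r$, so
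\begin{equation}
a_r=n-w_r .
\label{eq:w}
\end{equation}

\subsection{Fronts for generic couplings}

Let $q$ be twice the period of $p$. Then $p$ consists of $\nu\ge2$ residue classes modulo $q$. We use fronts in which the $i$th class is filled up to a last site $x_i$ and is empty beyond it, with $x_1<\dots<x_\nu$. A \emph{cycle} advances $x_1,\dots,x_\nu$ in turn by $q$, and so translates the front by $q$.

Given $m$, we choose the ends as a widely spaced Golomb ruler. At the start of a cycle, the numbers $x_i-x_j$ ($i\ne j$) and $0$ must all be more than $(m+3)q$ apart. It suffices to take $x_i$ within $q$ of $2^i(m+8)q$.

\begin{lemma}\label{ruler}
For generic $J$, every step of the cycle has type $(m,m)$.
\end{lemma}

\begin{proof}
Let the step occupy $b=x_l+q$, and denote the lists of ends before and after it by $\mathbf x$ and $\mathbf x^+$. Write $h=\sum_rv_rJ(r)$, where $v_r$ counts the particles at distance $r$ from $b$.

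A resonant process starting from $c^b$ can be preceded by the flip of $b$, and it stays resonant. It is therefore enough to show that a resonant process from $c$ with at most $m+1$ flips ends in $c$ or $c^b$. By (\ref{eq:generic}), resonance means
\begin{equation}
a_r=nv_r\qquad\text{for every }r\ge1 .
\label{eq:av}
\end{equation}

Since $v_q=1$, equation~(\ref{eq:w}) gives $w_q=0$. Initially, the number of unequal pairs at distance $q$ is one on each occupied class of the front. It is zero on every other class and in every other copy. These are the smallest values compatible with the behaviour at infinity, so they must be preserved. Hence no flip occurs in a copy of $p$ or of the vacuum, and the final front is again described by a list of ends $\mathbf x'$. It satisfies $\sum_i|x_i'-x_i|\le(m+1)q$.

Extend $a_r$ and $v_r$ to even sequences with $a_0=n$ and $v_0=1$. Let $D_r(\mathbf x)$ count the ordered pairs $(i,j)$ with $x_i-x_j=r$. The function $c(y)-c(y+q)$ is the indicator of the ends. Comparing its autocorrelations before and after the process gives
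\[
2a_r-a_{r+q}-a_{r-q}=D_r(\mathbf x')-D_r(\mathbf x).
\]
The same identity holds for $v_r$ and $\mathbf x^+$. Therefore (\ref{eq:av}) implies
\[
D_r(\mathbf x')=(1-n)D_r(\mathbf x)+nD_r(\mathbf x^+).
\]

Take $j\ne l$. By the spacing condition, the right-hand side equals $1-n$ at $r=x_l-x_j$ and equals $n$ at $r=x_l+q-x_j$. Counts are nonnegative, so $n$ is $0$ or $1$. Thus $\mathbf x'$ has the same differences as $\mathbf x$ or as $\mathbf x^+$, respectively. The spacing condition allows each difference to match only the one with the same indices. So $\mathbf x'$ is a translate of that list, and the value of $n$ forces the translation to vanish.
\end{proof}

\subsection{Single flips for generic couplings}

The slow pulses rely on the following fact.

\begin{lemma}\label{single}
Let $J$ be generic, and let $h_x(c)=h_y(c)$ with $d=y-x>0$.
\begin{enumerate}
\item[(a)] If $c$ is finite, it is symmetric about $(x+y)/2$.
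\item[(b)] If $c$ is a front, then $p$ is the single class $x+d\mathbb Z$. On this class, $c$ is full up to $x$ and empty from $y$ on.
\end{enumerate}
\end{lemma}

\begin{proof}
Genericity gives $c(x+r)+c(x-r)=c(y+r)+c(y-r)$ for $r\ne0$. In terms of $f(r)=c(x-r)-c(y+r)$, this reads $f(r)=f(r-d)$ for $r\neq0$.

In case (a), $f$ vanishes at both infinities. Hence it vanishes everywhere, which is the claimed symmetry.

In case (b), $f(r)=p(x-r)\ge0$ for large positive $r$, while $f(r)\le0$ for large negative $r$. So $f$ vanishes on every class $r\not\equiv0\pmod d$, and $p$ is supported on $x+d\mathbb Z$. For $k\ge0$, the value $f(kd)$ is constant, and it equals $1$ because $p\neq0$.
\end{proof}

\emph{Rewriting the centre.} Any finite symmetric configuration with at least two particles can be turned into any other by selective flips. First occupy two anchors $\pm R$, with $R$ more than three times the largest occupied position in either configuration. Then rewrite the interior pair by pair, and finally remove the anchors.

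To see that these flips are selective, we use Lemma~\ref{single}(a). In the symmetric configurations, equal fields occur only at mirror sites. The intermediate configurations $c^b$ have no mirror centre at all, so all their fields are distinct. Indeed, with one anchor present, the first and last gaps between particles differ. With both present, the only possible centre is $0$, and $c^b$ is not symmetric about it.

\emph{Completing the edges.} When a further cycle would leave the chain, a bounded number of sites of $p$ are still empty near each end. We fill them one mirror pair at a time, leaving the site $z=x_1+q$ until last.

Before the last flip, $z$ is empty although $x_\nu>z$ is occupied, so the exceptional case in Lemma~\ref{single}(b) does not occur. After the last flip it may occur, but $z$ is neither of its two sites. Each addressed site therefore has a unique field in the corresponding front, both before and after it is flipped.

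This field also differs from the limiting values at infinity. Its coefficients $v_r$ have mean equal to the density of $p$, whereas the mean is twice that density in the bulk of $p$ and zero in the vacuum. By (\ref{eq:generic}), the field is separated from all others by a positive gap. Only finitely many fronts occur up to translation, and the fields in the right half of the chain differ from theirs by $O(N^{-2})$. Lemma~\ref{slow} therefore applies with constant $\eta$ and $\kappa=O(N^{-3})$. One slow pulse with $A=1$ flips both sites.

\subsection{Ideal couplings}
\label{sec:ideal}

Now let $J(r)=r^{-3}$. We need the full pattern and the period-two pattern, whose particles have spacing $\ell=1$ and $\ell=2$. We measure lengths in units of $\ell$ and energies in units of $\ell^{-3}$. The particles then sit at integers, and for $\ell=2$ there are additional empty sites at half-integers. Write $\zeta=\zeta(3)$ and $\zeta_k=\sum_{r\le k}r^{-3}$.

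A cycle consists of two steps between a sharp and a split front,
\[
\dots11\,00\,00\dots\ \to\ \dots11\,01\,00\dots\ \to\ \dots11\,11\,00\dots,
\]
with frequencies $\zeta-1$ and $\zeta+1$.

\begin{lemma}\label{apery}
Both steps have type $(4,6)$.
\end{lemma}

\begin{proof}
Interactions between flipped sites are rational. Modulo rationals, each flip contributes a multiple of $\zeta$ to $\Delta E-nh$, with the following coefficients:
\begin{center}
\begin{tabular}{lr}
flip at an integer site of the front & $0$\\
addition in the vacuum, or removal from $p$ & $-1$\\
addition at a half-integer site of the front & $6$\\
addition at a half-integer site of $p$ & $13$
\end{tabular}
\end{center}
By Ap\'ery's theorem $\zeta$ is irrational \cite{Apery}, so the coefficients of a resonant process sum to zero. With at most six flips, only integer sites of the front can take part. This proves condition 2.

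By (\ref{eq:w}), resonance at frequency $\zeta\mp1$ now reads
\[
\sum_rw_rr^{-3}=\pm n .
\]
For $r\ge2$, both shapes are monotone along each class modulo $r$. With at most four flips we therefore have $0\le w_r\le4$. The sum over $r\ge2$ must be an integer, and it is at most $4(\zeta-1)<1$, so it vanishes.

In the final configuration, then, no empty site is followed by an occupied one at distance two or more. The front is thus again sharp or split, and it is determined by its shape together with $n$. If the shape is unchanged, $w_1=0$ gives $n=0$, and nothing has moved. Otherwise $|w_1|=1$ fixes $n$, and the unique solution is the flip of $b$.
\end{proof}

\emph{Short intervals.} The same cycle is selective on every finite interval $1,\dots,L$ with $L\ge2$. Occupying in turn the sites $L+2$, $-1$, $L+1$ and $0$ requires the frequencies
\[
f_1=\zeta_{L+1}-1,\qquad f_2=f_1+(L+3)^{-3},\qquad
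f_3=1+\zeta_L+(L+2)^{-3},\qquad f_4=f_3+(L+1)^{-3}.
\]

The first two lie in $(1/8,0.21)$. A site with a particle within distance $3/2$ has field above $0.29$. A site at least $5/2$ beyond the outermost particle has field below $1/8$. The only other competitors lie two beyond a newly added particle. Their fields are below $f_1$ by at least
\[
3^{-3}-(L+2)^{-3}-(L+3)^{-3}-(L+5)^{-3}>0 .
\]

The last two frequencies lie in $(2.1,2.21)$. Half-integer sites have fields of at least $8$ or below $1/2$. An integer site with an empty neighbour has field below $1.41$. One whose first and second neighbours are all occupied has field at least $2.25$. The only competitor left, up to reflection, is site $2$ while site $0$ is empty.

Before $L+1$ is filled, site $2$ competes only if $L\ge3$, and its field is $1+\zeta_{L-2}+3^{-3}+L^{-3}$. Afterwards its field is $1+\zeta_L+3^{-3}$. A coincidence would require one of
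\[
(L-1)^{-3}+(L+2)^{-3},\qquad (L+2)^{-3},\qquad (L+1)^{-3}+(L+2)^{-3}
\]
to equal $1/27$. Each decreases with $L$, and inspection of $L\le5$ shows that none does.

\emph{Changing the pattern.} We return to the original units. Full intervals of $3$, $5$, $7$ and $9$ sites are turned into alternating intervals of the same length by emptying, respectively,
\[
0;\qquad \pm1;\qquad 0\text{, then }\pm2;\qquad \pm1\text{, then }\pm3 .
\]
Each addressed site has two occupied neighbours, and only such sites have a field of at least $2$. Evaluating these finite sums shows that, in every configuration that occurs, they are pairwise distinct, apart from mirror sites in the symmetric configurations. The closest two differ by $6^{-3}$. All these flips are therefore selective.

\section{Dynamical creation of crystalline states}
\label{sec:creation}

\subsection{Time-dependent state preparation}

We first bound the cost of repeating cycles of type $(m,m')$, from a fixed position beyond $b_0$ to the ends of the chain. Fix $\epsilon\le N^{-\theta}$ and let $b_1=\epsilon^{-3/5}$. For $b\le b_1$ we use Lemma~\ref{fast}(ii), with $\epsilon^{13/5}$ in place of $\epsilon$. For $b>b_1$ we use Lemma~\ref{fast}(i). Each value of $b$ occurs at most once, and
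\[
\sum_{b\le b_1}\epsilon^{13/5}b^3+\sum_{b>b_1}\epsilon^{-1}b^{-3}\le C\epsilon^{1/5}.
\]
The growth therefore has
\begin{equation}
\text{duration}\le C\big(N/\epsilon+\epsilon^{-16/5}\big),\qquad
\text{error}\le C\big(\epsilon^{1/5}+N\epsilon^m+N^{3/2}\epsilon^{m'}\big).
\label{eq:budget}
\end{equation}
Since $H$ is real, running the pulses backwards transposes the propagator. Growth can thus be reversed with the same duration and error.

The complete protocol has four segments.
\begin{enumerate}
\item Apply $\Omega=N^2$, $\delta=0$ for a time $\pi/(2N^2)$. Since $\|E\|=O(N)$, this fills the chain with error $O(1/N)$. The ends of the chain are now visible in the fields $h_x$.
\item Shrink the full chain to a bounded configuration at the centre, by reversing the growth of the full pattern.
\item Rewrite this configuration into a bounded seed of the target crystal, using slow pulses.
\item Grow the crystal to the ends of the chain.
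\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $\epsilon=N^{-\theta}$ and $m=m'=\lceil2/\theta\rceil$. In segments 2 and 4, use the cycles of Lemma~\ref{ruler}, started at a fixed position beyond $b_0$, together with the completion of the edges. In segment 3, rewrite the centre with anchors.

The slow pulses are bounded in number, so they contribute a time $O(N^{1+\theta})$ and an error $O(N^{-\theta})$. By (\ref{eq:budget}), the cycles contribute a time $O(N^{1+\theta})$ and an error $O(N^{-\theta/5})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Use the cycles of section~\ref{sec:ideal}, with slow pulses for the bounded number of steps that have $b<b_0$. A cycle lengthens a full interval by four sites and an alternating interval by eight. Choose the length $3$, $5$, $7$ or $9$ that is congruent to $N$ modulo $8$, and change the pattern at that length. Both fronts then arrive exactly at the ends of the chain.

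With $(m,m')=(4,6)$ and $\epsilon=N^{-1/4-\theta}$, equation~(\ref{eq:budget}) gives a duration $O(N^{5/4+\theta})$. The total error is $O(\epsilon^{1/5}+N^{-\theta})$, which tends to zero.
\end{proof}

\subsection{Minimal preparation time}

As in other bounds on the creation of order \cite{BHV}, we use the finite speed of signals. We need the following result of Chen and Lucas \cite{CL}. Consider a chain of finite-dimensional sites with a static Hamiltonian, made of arbitrary on-site terms and of pair terms with norm at most $r^{-3}$. If $O$ and $O'$ have norm one and act on opposite sides of an interval of length $r$, then
\begin{equation}
\|[O(t),O']\|\le\tfrac18\qquad\text{for }|t|<r/(C\log^2r).
\label{eq:LR}
\end{equation}
The constant in their proof depends only on the bound on the pair terms.

The same estimate holds with time-dependent on-site terms. To see this, attach to each site a rotor with Hamiltonian $-i\partial_\varphi$, and let its position $\varphi$ replace the time in that site's fields. Narrow initial wave packets and a truncation to finitely many Fourier modes reproduce the driven evolution to any accuracy. The pair terms are unchanged.

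\begin{proof}[Proof of Theorem~\ref{t3}]
Choose adjacent sites $x$ and $x+1$, at bounded distance from the centre, with $p(x)\ne p(x+1)$. If $\mathcal F\ge3/4$, their final occupations differ by at least $1/2$.

Add one site at the right end. Give each of the two end sites a qubit that switches its drive on or off. An undriven site stays empty and has no effect on the others. One setting of the switches therefore gives the original chain, and the opposite setting gives that chain translated by one site. Changing the setting turns $\langle n_{x+1}(T)\rangle$ into the original $\langle n_x(T)\rangle$.

Each switch is at distance at least $N/3$ from $x+1$. If $T<N/(C\log^2N)$, then by (\ref{eq:LR}) flipping it at time zero changes this expectation by at most $1/8$. The two occupations would differ by at most $1/4$, a contradiction.
\end{proof}

In particular, the size-independent preparation time obtained with a staggered detuning \cite{Miao} cannot be reached with uniform fields.

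\section{Physical implementation of generic couplings}
\label{sec:impl}

The couplings in an optical lattice are averages of the dipolar potential over the site orbitals, and they deviate from an inverse cube \cite{Wall}. We take the geometry of Ref.~\cite{SLMD}, with the chain along $\mathbf e_x$ and the dipoles along $\mathbf e_z$. Let the orbitals be pointlike along the chain and Gaussian across it. Let $\sigma^2$ be the variance of each transverse relative coordinate, in lattice units.

The dipolar potential is $-\partial_z^2|\mathbf r|^{-1}$, and $|\mathbf r|^{-1}=\frac2{\sqrt\pi}\int_0^\infty e^{-u^2|\mathbf r|^2}du$. Gaussian averaging gives the usual quasi-one-dimensional interaction \cite{Quasi} in the form
\begin{equation}
J_\sigma(r)=\frac4{\sqrt\pi}\int_0^\infty\frac{u^2e^{-u^2r^2}}{(1+2\sigma^2u^2)^2}\,du .
\label{eq:Js}
\end{equation}
Here $J_0(r)=r^{-3}$. Rescaling $u$ shows that $J_\sigma(1)r^{-3}\le J_\sigma(r)\le r^{-3}$.

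\begin{lemma}
$J_\sigma$ is generic for all but countably many $\sigma>0$.
\end{lemma}

\begin{proof}
Fix a nonzero eventually periodic integer sequence $(a_r)$. By (\ref{eq:Js}), the sum $\sum_ra_rJ_\sigma(r)$ is an analytic function of $\sigma^2>0$, and it is smooth up to $\sigma^2=0$. Its $j$th derivative there is a nonzero multiple of
\[
\sum_ra_rr^{-3-2j}.
\]
For large $j$ the first nonzero $a_r$ dominates this sum. The function is therefore not identically zero, and it has only countably many positive zeros. There are only countably many sequences $(a_r)$, which completes the proof.
\end{proof}

Theorem~\ref{t1} thus applies to every crystal at once, for any width outside one countable set. The width may be arbitrarily small, and it is held fixed during the protocol.

\section{Conclusion and outlook}
\label{sec:outlook}

For generic dipolar couplings, uniform fields create a crystal of any rational filling in time $N^{1+o(1)}$, with fidelity tending to one, and the exponent cannot be lowered. For ideal couplings, the period-two crystal is created in time $N^{5/4+o(1)}$. Both exponents are below the value $3/2$ estimated for resonant domain growth \cite{LKW}, and both bounds account for all multiphoton processes and the entire interaction tail.

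These are asymptotic statements about a closed system with exactly calibrated pulses. The resonance gaps come from a compactness argument and depend on $\sigma$ and $\theta$. We have not estimated them, and we claim no advantage over adiabatic ramps on a few tens of sites. Our targets are the crystals at $\Omega=0$, rather than the weakly dressed ground states used in Ref.~\cite{SLMD}. For exactly ideal couplings, two problems remain open: closing the gap between the exponents $1$ and $5/4$, and treating longer periods, where the resonance conditions involve Hurwitz zeta values in addition to $\zeta(3)$.

\end{document}
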